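# Koszul complexes, cubic structures and equivariant Euler characteristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the fixed point formula of Chinburg, Pappas and Taylor for equivariant Euler characteristics on tame abelian covers of arithmetic schemes. The cubic element which the formula requires is obtained from the determinant of a Koszul complex of Lagrange resolvents. The proof uses neither the cubic structure on the determinant of cohomology nor localized Chern characters. It also removes the factor $2$ from the original statement.

**Contents**

§1. Introduction
§2. Cubic elements and fractional ideals
§3. The Koszul calculation and the main result

## 1. Introduction

Let $R$ be the ring of integers of a number field $K$, and let $G$ be a finite abelian group. Let $\pi:X\to Y=X/G$ be a tame cover of projective flat $R$-schemes of relative dimension $d$. For a vector bundle $\mathcal G$ on $Y$, the complex of $R[G]$-modules $\mathrm R\Gamma(X,\pi^*\mathcal G)$ is perfect ([C]). It therefore has a class
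$$\overline\chi^P(X,\pi^*\mathcal G)\in \mathrm{Cl}(R[G])=\mathrm{Pic}(R[G]),$$
the two groups being identified by the determinant. In [CPT1], Chinburg, Pappas and Taylor study this class through a homomorphism
$$\Theta:\mathrm{Pic}(R[G])\to C_R(G;d+2),$$
which is injective, for example, when $R=\mathbf Z$ and $d\le 3$. Their main result [CPT1, Theorem 3.13] expresses $\Theta(2\overline\chi^P(X,\pi^*\mathcal G))$ by intersection numbers on the ramified fibers. They can drop the factor $2$ when the ordinary Euler characteristic of $\mathcal G$ is even. Our purpose is to give a direct proof, which needs no parity assumption.

**Theorem 1.1.** *Suppose that $Y$ is regular, that $X$ is normal, and that $\pi$ is a $G$-torsor outside the fibers over a finite set $S$ of primes not dividing $\#G$. Then $\Theta(\overline\chi^P(X,\pi^*\mathcal G))$ is represented by the idèle which is $1$ outside $S$ and whose component at $v\in S$ is the character function*
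$$(\phi_1,\dots,\phi_{d+2})\mapsto \varpi_v^{-T_{v,\mathcal G}((\phi_1-1)\cdots(\phi_{d+2}-1))}.$$

Here $\varpi_v$ is a uniformizer and $T_{v,\mathcal G}$ is the function of [CPT1], recalled in (3.8). The full statement is Theorem 3.7.

Cubic structures are due to Breen [Br] and were brought into Galois module theory by Pappas [P1]. The proof in [CPT1] rests on three substantial results:

- Ducrot's theorem [Du], which gives a cubic structure on the determinant of cohomology as a functor between Picard categories;
- Pappas's application of that theorem to unramified covers [P2];
- the Riemann-Roch theorem for localized Chern characters.

The local method of [CPT1] is developed further in [CNT]. Other formulas, which allow non-abelian groups, are proved in [P3] and [CPT2]. We know of no other proof of the theorem itself.

We use none of these three results, and we take only definitions from [CPT1]. Apart from basic algebraic geometry, our one input is the Hirzebruch-Riemann-Roch formula for local complete intersections over a field. It accounts for the Todd class in $T_{v,\mathcal G}$.

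The approach is as follows. Put $n=d+2$. Since $Y$ has dimension $n-1$, there are $n$ sections of twists of $\pi_*\mathcal O_X$ such that, at each point of $Y$, one of them is a normal basis. The Koszul complex of their resolvents is exact, and its determinant generates the ideal which we need to control. The generic fiber has smaller dimension, so there the complex stays exact when any one section is omitted. This gives both the symmetry and the cocycle condition for the normalized determinant. No signs have to be computed, because they are constants and the normalization removes constants.

Several ideas are borrowed. The comparison of a tensor product of resolvent sheaves with a single resolvent sheaf comes from [CPT1], as do the divisors in Lemma 3.5 and the cancellation of an $n$-th difference in §3.4. The proof of Lemma 3.1 follows Roberts [Ro]. Determinants of sufficiently twisted Koszul complexes go back to Cayley's formula for the resultant (see [GKZ]), and resultants are related to cube structures in [Du]. The determinant in §2.3 is Reidemeister-Whitehead torsion (see [Mi]). What we add is the direct construction of the cubic element in Proposition 3.4.

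## 2. Cubic elements and fractional ideals

**2.1.** Fix $n\ge2$ and put $\widehat G=\mathrm{Hom}(G,\overline K^*)$. By evaluating characters, we regard an element of $K[G^r]$ as a function on $\widehat G^r$.

**Definition 2.1.** An element $\gamma\in K[G^n]^*$ is *cubic* if $\gamma(1,\dots,1)=1$, if $\gamma$ is symmetric in its arguments, and if
$$\frac{\gamma(\phi_0\phi_1,\phi_2,\phi_3,\dots,\phi_n)}{\gamma(\phi_1,\phi_2,\phi_3,\dots,\phi_n)}=\frac{\gamma(\phi_0,\phi_1\phi_2,\phi_3,\dots,\phi_n)}{\gamma(\phi_0,\phi_1,\phi_3,\dots,\phi_n)}.\tag{2.1}$$

The group $C_R(G;n)$ of [CPT1, §2] is formed from pairs $(P,s)$, where $P$ is an invertible $R[G^n]$-module and $s$ generates $P_K=P\otimes_RK$. Two pairs are identified if an isomorphism of the modules matches the generators up to a cubic element. Writing $P=\mathfrak p\cdot s$, we obtain
$$C_R(G;n)=\frac{\{\text{invertible fractional ideals of }R[G^n]\}}{\{\gamma R[G^n]:\gamma\text{ cubic}\}}.$$
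The class of a finite idèle $(\lambda_v)_v$ is that of the ideal with completions $\lambda_vR_v[G^n]$.

For $I\subset\{1,\dots,n\}$, let $\Delta_I:R[G]\to R[G^n]$ be induced by the diagonal map from $G$ to the factors indexed by $I$. Put $\Delta=\Delta_{\{1,\dots,n\}}$. Algebra homomorphisms act on invertible fractional ideals by extension. The homomorphism $\Theta:\mathrm{Pic}(R[G])\to C_R(G;n)$ sends the class of an ideal $\mathfrak a$ to that of $\prod_I\Delta_I(\mathfrak a)^{(-1)^{n-\#I}}$.

**2.2.** Let $\epsilon_i$ be the endomorphism of $R[G^n]$ which sends the $i$-th factor of $G^n$ to the identity and fixes the other factors. On functions, it sets $\phi_i=1$. The $\epsilon_i$ are commuting idempotent operators on $K[G^n]^*$ and on the group of invertible fractional ideals. On both groups, define $\nabla=\prod_{i=1}^n(1-\epsilon_i)$. Explicitly,
$$\nabla x=\prod_I\Big(\big(\textstyle\prod_{i\notin I}\epsilon_i\big)x\Big)^{(-1)^{n-\#I}}.$$
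We have $\epsilon_i\nabla x=1$ for all $i$, and
$$\nabla x=1\quad\text{if }\epsilon_ix=x\text{ for some }i.\tag{2.2}$$
In particular $\nabla(-1)=1$. Since $\Delta_I=(\prod_{i\notin I}\epsilon_i)\Delta$, we also have
$$\Theta([\mathfrak a])=[\nabla(\Delta\mathfrak a)].\tag{2.3}$$

**2.3.** Let $(C,\partial)$ be a bounded exact chain complex of finitely generated projective modules over a commutative ring $B$. It has a contraction, that is, a map $\eta$ of degree $1$ with $\partial\eta+\eta\partial=1$. Any two contractions $\eta,\tilde\eta$ satisfy
$$(\partial+\tilde\eta)(\partial+\eta)=1+(\tilde\eta-\eta)\partial+\tilde\eta\eta.\tag{2.4}$$
The last term raises degrees. The middle term preserves degrees and has square zero, because $\partial\eta\partial=\partial=\partial\tilde\eta\partial$. Hence (2.4) is unipotent. In particular, $\partial+\eta:C_{\rm odd}\to C_{\rm even}$ is an isomorphism.

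Suppose that $B$ is a finite product of fields and that the terms of $C$ are free with given bases. Let $\tau(C)\in B^*$ be the determinant of this isomorphism. Reordering basis vectors or changing their signs multiplies $\tau(C)$ by $\pm1$. Throughout, $\pm1$ means one of the two constants $1,-1\in B$. Thus for a group algebra the sign is the same at every character.

**Lemma 2.2.** *a) The element $\tau(C)$ is independent of $\eta$ and commutes with extension of scalars.*

*b) If $C$ is the cone of a map $w:C'\to C''$ of exact complexes with bases, then $\tau(C)=\pm\,\tau(C'')/\tau(C')$.*

*Proof.* By (2.4), the determinant of $\partial+\eta$ on $C_{\rm odd}$ is inverse to that of $\partial+\tilde\eta$ on $C_{\rm even}$, for all $\eta$ and $\tilde\eta$. This proves (a). For (b), a differential and a contraction of the cone are
$$\begin{pmatrix}\partial''&w\\0&-\partial'\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}\eta''&\eta''w\eta'\\0&-\eta'\end{pmatrix}.$$
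Their sum is block triangular. Its diagonal blocks on $C_{\rm odd}=C''_{\rm odd}\oplus C'_{\rm even}$ have determinants $\tau(C'')$ and $\pm\tau(C')^{-1}$. ∎

Now let $B$ be a flat $R$-algebra such that $B_K$ is a finite product of fields. If $P$ is a finitely generated projective $B$-module and $e_1,\dots,e_s$ is a basis of $P_K$, define an invertible fractional ideal $\mathfrak d(P)$ by
$$\textstyle\bigwedge^sP=\mathfrak d(P)\cdot e_1\wedge\dots\wedge e_s.$$
This ideal commutes with extension of scalars and is multiplicative in direct sums. If $C$ is an exact complex over $B$ as above and the terms of $C_K$ have bases, the isomorphism $\partial+\eta$ gives
$$\mathfrak d(C_{\rm even})\,\mathfrak d(C_{\rm odd})^{-1}=\tau(C_K)B.\tag{2.5}$$

## 3. The Koszul calculation and the main result

Let $h:Y\to\mathrm{Spec}(R)$ be flat and projective, with $Y$ regular and equidimensional of dimension $d+1$. Fix a very ample sheaf $\mathcal O(1)$ and put $n=d+2$. Let $X$ be a normal scheme with a right $G$-action and finite quotient map $\pi:X\to Y=X/G$. We assume:

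(H) There is a finite set $S$ of finite places of $K$, none dividing $\#G$, such that $\pi$ is a $G$-torsor outside the fibers over $S$.

Hypotheses (T) and (D) of [CPT1] give (H), with $S$ the set called $S_K$ there.

### 3.1. Normal bases and resolvents

**Lemma 3.1.** *The sheaf $\mathcal L=\pi_*\mathcal O_X$ is locally free of rank one over $\mathcal O_Y[G]$.*

*Proof.* The stalks of $\mathcal O_Y[G]$ are semilocal, so it suffices to show that $\mathcal L$ is invertible. This can be checked étale locally on $Y$, and it is clear where $\pi$ is a torsor. Near any other point $\#G$ is invertible, so étale locally $\mathcal O_Y[G]$ is a product of copies of $\mathcal O_Y$. The corresponding summands of $\mathcal L$ have rank one, and they are reflexive because $X$ is normal. Since $Y$ is regular, they are invertible. ∎

Let $B$ be an $R$-algebra and $\psi:G\to B^*$ a character. Write $\mathcal L_\psi$ for the subsheaf of $\mathcal L\otimes_RB$ on which $G$ acts by $\psi$. The *resolvent* of a section $t$ of $\mathcal L$, or of a twist of $\mathcal L$, is
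$$(t|\psi)=\sum_{g\in G}gt\otimes\psi(g)^{-1}.$$
If $t$ is a local basis of $\mathcal L$ over $\mathcal O_Y[G]$, then $(t|\psi)$ is a local basis of $\mathcal L_\psi$ over $\mathcal O_Y\otimes_RB$. So resolvents give an isomorphism
$$\mathcal L\otimes_{R[G],\psi}B\xrightarrow{\ \sim\ }\mathcal L_\psi\tag{3.1}$$
of line bundles on $Y_B$, and $\mathcal L_\psi$ commutes with change of $B$. Also $\mathcal L_1=\mathcal O_{Y_B}$. Multiplication of functions on $X_B$ gives maps
$$\mathcal L_{\psi_1}\otimes\dots\otimes\mathcal L_{\psi_r}\to\mathcal L_{\psi_1\cdots\psi_r}.\tag{3.2}$$
These are isomorphisms away from $S$, as one sees by trivializing the torsor.

**Lemma 3.2.** *There are integers $m_i>0$ and sections $t_i\in\Gamma(Y,\mathcal L(m_i))$, for $1\le i\le n$, with the following property. At each point of $Y$, the section $t_i$ is a local $\mathcal O_Y[G]$-basis for at least one $i$. At each point of $Y_K$, this holds for at least two values of $i$.*

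*Proof.* Let $Z_i\subset Y$ be the closed set where $t_i$ is not a basis. Put $Z_I=\bigcap_{i\in I}Z_i$ and $Z_\emptyset=Y$. We choose the sections successively so that $\dim Z_I\le d+1-\#I$.

Given $t_1,\dots,t_{k-1}$, take a finite set $\Sigma$ of closed points meeting every irreducible component of every $Z_I$ with $I\subset\{1,\dots,k-1\}$. For large $m_k$, Serre vanishing shows that $\Gamma(Y,\mathcal L(m_k))$ surjects onto $\bigoplus_{y\in\Sigma}\mathcal L(m_k)\otimes k(y)$. Choose $t_k$ to be a basis at all points of $\Sigma$. Then $Z_k$ contains none of these components, which gives the required bounds.

In the end all $n$ of the $Z_i$ have empty intersection. Any $n-1$ of them meet in finitely many closed points of $Y$, and these lie outside $Y_K$ because $h$ is proper. ∎

### 3.2. The determinant of a Koszul complex

Fix the $t_i$ and put $m=n\max_im_i$. In this subsection $\mathcal G$ is a vector bundle on $Y$ which satisfies:

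(V) $\mathrm H^q(Y,\mathcal G(-j)\otimes\mathcal L^{\otimes(n+1)})=0$ for $q>0$ and $0\le j\le m$, with tensor products taken over $\mathcal O_Y$.

**Lemma 3.3.** *Let $0\le j\le m$ and $0\le r\le n+1$, and let $\psi_1,\dots,\psi_r:G\to B^*$ be characters. The sheaf $\mathcal G(-j)\otimes\mathcal L_{\psi_1}\otimes\dots\otimes\mathcal L_{\psi_r}$ on $Y_B$ has no higher cohomology. Its global sections form a finitely generated projective $B$-module, which commutes with change of $B$.*

*Proof.* By adding trivial characters we may assume $r=n+1$. By (3.1), the sheaf is then a base change of $\mathcal G(-j)\otimes\mathcal L^{\otimes(n+1)}$, which is flat over $R[G^{n+1}]$. By (V), a finite affine cover gives an exact Čech sequence
$$0\to \mathrm H^0\to\check C^0\to\dots\to\check C^k\to0$$
for the latter sheaf, with all $\check C^i$ flat. Hence $\mathrm H^0$ is flat, and the sequence remains exact after any base change. Being finitely generated, $\mathrm H^0$ is projective. ∎

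In particular, $M_j=\Gamma(Y,\mathcal G(-j)\otimes\mathcal L)$ is projective over $R[G]$. It has constant rank because $\mathrm{Spec}(R[G])$ is connected. We fix a $K[G]$-basis of $(M_j)_K$ for each $0\le j\le m$. If $B$ is a $K$-algebra, then (3.1) and (3.2) give
$$\Gamma\big(Y_B,\mathcal G(-j)\otimes\mathcal L_{\psi_1}\otimes\dots\otimes\mathcal L_{\psi_r}\big)\simeq M_j\otimes_{R[G],\,\psi_1\cdots\psi_r}B.\tag{3.3}$$
Thus all these modules acquire bases. The bases are preserved by change of $B$. Since multiplication on $X_B$ is commutative and associative, they are also preserved by permuting the factors $\mathcal L_{\psi_i}$ and by multiplying factors together.

Let $\mathbf a=(a_1,\dots,a_r)$ be a sequence in $\{1,\dots,n\}$, with $r\le n$ and with repetitions allowed. For characters $\psi,\phi_1,\dots,\phi_r:G\to B^*$, form the Koszul complex
$$C_{\mathbf a}(\psi;\phi_1,\dots,\phi_r)=\Gamma\Big(Y_B,\ \mathcal G\otimes\mathcal L_\psi\otimes\bigotimes_{i=1}^r\big[\mathcal O(-m_{a_i})\xrightarrow{(t_{a_i}|\phi_i)}\mathcal L_{\phi_i}\big]\Big),$$
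where each bracket lies in homological degrees $1$ and $0$. It is exact in each of two cases:

1. all $n$ indices occur in $\mathbf a$;
2. at least $n-1$ distinct indices occur in $\mathbf a$, and $B$ is a $K$-algebra.

Indeed, by Lemma 3.2, near every point one of the brackets is an isomorphism. So the complex of sheaves is exact. Its terms have no higher cohomology by Lemma 3.3, so taking sections preserves exactness.

Let $u_i:G\to R[G^n]^*$ be the tautological character given by the inclusion of the $i$-th factor. Set
$$P=\Gamma\big(Y_{R[G^n]},\ \mathcal G\otimes\mathcal L_{u_1}\otimes\dots\otimes\mathcal L_{u_n}\big).$$

**Proposition 3.4.** *The ideal $\nabla\mathfrak d(P)$ is generated by a cubic element.*

*Proof.* Suppose that at least $n-1$ distinct indices occur in $\mathbf a$. Take $B=K[G^{r+1}]$ with its $r+1$ tautological characters, and let $\tau_{\mathbf a}\in B^*$ be the determinant $\tau(C_{\mathbf a})$. It is a function $\tau_{\mathbf a}(\psi;\phi_1,\dots,\phi_r)$ on $\widehat G^{r+1}$, defined up to a constant sign. For $r=n$ put
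$$c_{\mathbf a}=\nabla\tau_{\mathbf a},$$
where $\nabla$ acts on $\phi_1,\dots,\phi_n$ and not on $\psi$. By (2.2), $c_{\mathbf a}$ does not depend on the sign. We will show that
$$\gamma(\phi_1,\dots,\phi_n)=c_{(1,\dots,n)}(1;\phi_1,\dots,\phi_n)$$
is the required element of $K[G^n]^*$. It satisfies $\gamma(1,\dots,1)=1$ because it lies in the image of $\nabla$.

*The ideal generated by $\gamma$.* Over $R[G^n]$, the exact complex $C_{(1,\dots,n)}(1;u_1,\dots,u_n)$ has one summand
$$P_I=\Gamma\Big(\mathcal G\big(-\textstyle\sum_{i\notin I}m_i\big)\otimes\bigotimes_{i\in I}\mathcal L_{u_i}\Big)$$
in degree $n-\#I$ for each $I\subset\{1,\dots,n\}$. By (2.5),
$$\prod_I\mathfrak d(P_I)^{(-1)^{n-\#I}}=\tau_{(1,\dots,n)}(1;\,\cdot\,)\,R[G^n].$$
If $i\notin I$, then $\epsilon_i$ fixes every character occurring in $P_I$. By compatibility with base change, it fixes $\mathfrak d(P_I)$. So $\nabla$ kills every factor except the one with $P_I=P$, and $\nabla\mathfrak d(P)=\gamma R[G^n]$.

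*Symmetry.* Permuting the brackets gives an isomorphism of complexes which preserves basis vectors up to sign. Hence, for every permutation $\sigma$,
$$c_{(a_{\sigma1},\dots,a_{\sigma n})}(\psi;\phi_{\sigma1},\dots,\phi_{\sigma n})=c_{\mathbf a}(\psi;\phi_1,\dots,\phi_n).\tag{3.4}$$

Next suppose that $\mathbf b=(a_2,\dots,a_n)$ has distinct entries. Expanding the first bracket exhibits $C_{\mathbf a}$, with its bases, as the cone of a map
$$C'\to C_{\mathbf b}(\psi\phi_1;\phi_2,\dots,\phi_n).$$
Here $C'$ is $C_{\mathbf b}(\psi;\phi_2,\dots,\phi_n)$ with $\mathcal G(-m_{a_1})$ in place of $\mathcal G$, and with the bases (3.3). Over $K[G^{n+1}]$ both complexes are exact, by the argument for case 2 above. Lemma 2.2 gives
$$\tau_{\mathbf a}(\psi;\phi_1,\dots,\phi_n)=\pm\,\tau_{\mathbf b}(\psi\phi_1;\phi_2,\dots,\phi_n)/\tau(C').$$
The factor $\pm\tau(C')$ does not depend on $\phi_1$, so $\nabla$ kills it. Putting $f_{\mathbf b}=\prod_{i=2}^n(1-\epsilon_i)\,\tau_{\mathbf b}$, we obtain
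$$c_{\mathbf a}(\psi;\phi_1,\dots,\phi_n)=\frac{f_{\mathbf b}(\psi\phi_1;\phi_2,\dots,\phi_n)}{f_{\mathbf b}(\psi;\phi_2,\dots,\phi_n)}.\tag{3.5}$$

The right side does not involve $a_1$. In view of (3.4), we may therefore alter any one entry of $\mathbf a$ without changing $c_{\mathbf a}$, provided that the other $n-1$ entries are distinct. Two such moves,
$$(\dots,i,\dots,j,\dots)\ \to\ (\dots,j,\dots,j,\dots)\ \to\ (\dots,j,\dots,i,\dots),$$
transpose two entries of a permutation of $(1,\dots,n)$. Thus $c_{\mathbf a}$ is the same function $c$ for all permutations $\mathbf a$. Now (3.4) says that $c$ is symmetric in $\phi_1,\dots,\phi_n$. Hence $\gamma$ is symmetric.

*The cocycle condition.* By (3.5),
$$c(\psi;\phi_1,\phi_2,\dots,\phi_n)=\frac{\gamma(\psi\phi_1,\phi_2,\dots,\phi_n)}{\gamma(\psi,\phi_2,\dots,\phi_n)}.$$
So the left side of (2.1) is $c(\phi_1;\phi_0,\phi_2,\phi_3,\dots,\phi_n)$. Since $\gamma$ is symmetric, the right side is $c(\phi_1;\phi_2,\phi_0,\phi_3,\dots,\phi_n)$. These agree by the symmetry of $c$. ∎

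### 3.3. Fibral divisors and Riemann-Roch

Here $\mathcal G$ is any vector bundle on $Y$. Fix $v\in S$ and a uniformizer $\varpi_v$ of the completion $R_v$. Let $R'\subset\overline K_v$ be obtained from $R_v$ by adjoining the $\#G$-th roots of unity. It is a discrete valuation ring with uniformizer $\varpi_v$, and we write $k$ for its residue field. The scheme $Y'=Y_{R'}$ is regular and $X_{R'}$ is normal.

Let $y$ be an irreducible component of the special fiber of $Y'$, identified with its generic point. Let $x$ be a point of $X_{R'}$ over $y$. The order $e_y$ of the inertia group at $x$ is the ramification index. This group acts on $\mathfrak m_x/\mathfrak m_x^2$ by a faithful character, which lifts uniquely to an $R'$-valued character $\omega_y$. A character $\psi:G\to R'^*$ restricts to $\omega_y^{\nu(\psi,y)}$ for a unique integer $0\le\nu(\psi,y)<e_y$. Since $G$ is abelian, none of this depends on $x$. Put
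$$D_\psi=-\sum_y\frac{\nu(\psi,y)}{e_y}\,y.$$
Its coefficients are the numbers $g(\psi,y)$ of [CPT1]. Note that $D_1=0$.

**Lemma 3.5.** *On $Y'$, the divisor of zeros of (3.2) is $D_{\psi_1\cdots\psi_r}-\sum_iD_{\psi_i}$. In particular, $\mathcal L_\psi^{\otimes\#G}\simeq\mathcal O(\#G\cdot D_\psi)$.*

*Proof.* The divisor is supported on the special fiber. Let $b$ generate $\mathcal L_\psi$ at $y$. Since $b$ is an eigenvector for $G$, it has the same order $w\ge0$ at all points over $y$. The action of inertia shows that $w\equiv\nu(\psi,y)\bmod e_y$. If $w\ge e_y$, then $b$ is divisible in $\mathcal L_\psi$ by a uniformizer at $y$, which is impossible. So $w=\nu(\psi,y)$.

It follows that (3.2) vanishes at $y$ to order $\big(\sum_i\nu(\psi_i,y)-\nu(\psi_1\cdots\psi_r,y)\big)/e_y$. For the last assertion, take $r=\#G$ and all $\psi_i=\psi$. ∎

Let $\mathrm{td}(h)$ be the Todd class of the virtual tangent bundle $T_h$ of $Y'$ over $R'$. For $l\ge1$ and components $y_1,\dots,y_l$ of the special fiber, consider the intersection number
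$$\langle y_1\cdots y_l\rangle=\deg\Big(\mathrm{ch}(\mathcal G)\,\mathrm{td}(h)\prod_{i<l}c_1(\mathcal O(y_i))\cap[y_l]\Big).\tag{3.6}$$
Here $\deg$ is the degree over $k$ of the zero-dimensional part. This number is symmetric in the $y_i$, since intersections of divisors commute ([Fu, §2.4, §20.1]). It vanishes for $l>d+1$. Extend $\langle\ \rangle$ linearly to power series without constant term in the symbols $y$. For a $\mathbf Q$-divisor $D$ supported on the special fiber, set
$$\Phi(D)=\langle e^D-1\rangle=\sum_{l=1}^{d+1}\frac{\langle D^l\rangle}{l!}.\tag{3.7}$$
This is a polynomial in $D$ of degree less than $n$. The function $T_{v,\mathcal G}$ of [CPT1] is
$$T_{v,\mathcal G}(\psi)=\Phi(D_\psi),\tag{3.8}$$
extended additively to virtual characters. Expanding the powers of $D_\psi$ gives the formula by which it is defined there.

We will use the following form of the Hirzebruch-Riemann-Roch theorem ([BFM]; [Fu, Corollary 18.3.1]). *If $V$ is a projective local complete intersection over a field, with virtual tangent bundle $T_V$, and $\mathcal E$ is a vector bundle on $V$, then*
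$$\chi(V,\mathcal E)=\deg\big(\mathrm{ch}(\mathcal E)\,\mathrm{td}(T_V)\cap[V]\big).$$

**Lemma 3.6.** *Let $D$ be as above, and let $\mathcal M$ be a line bundle on $Y'$ with $\mathcal M^{\otimes s}\simeq\mathcal O(sD)$ for some $s>0$. For every effective divisor $E$ supported on the special fiber,*
$$\sum_q(-1)^q\,\mathrm{length}_{R'}\,\mathrm H^q(E,\mathcal G\otimes\mathcal M|_E)=\Phi(D)-\Phi(D-E).$$

*Proof.* For a component $y$ of $E$ there is an exact sequence
$$0\to\mathcal M(-y)|_{E-y}\to\mathcal M|_E\to\mathcal M|_y\to0.$$
By induction, it suffices to treat $E=y$.

Being a Cartier divisor on a regular scheme, $y$ is a local complete intersection. The map $y\to\mathrm{Spec}(R')$ factors through both $Y'$ and $\mathrm{Spec}(k)$. Computing its virtual tangent bundle in these two ways gives
$$T_h|_y-[\mathcal O(y)|_y]=T_{y/k}-[\mathcal O_y].$$
Thus $\mathrm{td}(T_{y/k})=\mathrm{td}(h)(1-e^{-\xi})/\xi$, where $\xi=c_1(\mathcal O(y))$. With rational coefficients, $c_1(\mathcal M)$ is the class of $D$. Hirzebruch-Riemann-Roch and (3.6) now give
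$$\chi(y,\mathcal G\otimes\mathcal M|_y)=\langle e^D(1-e^{-y})\rangle=\Phi(D)-\Phi(D-y).\qquad∎$$

### 3.4. The main theorem

For a character $\phi=(\phi_1,\dots,\phi_n)$ of $G^n$, put $\phi_I=\prod_{i\in I}\phi_i$ and
$$\Theta^D(\phi)=\prod_{i=1}^n(\phi_i-1)=\sum_I(-1)^{n-\#I}\phi_I.$$

**Theorem 3.7.** *Keep the assumptions made at the beginning of §3, and let $\mathcal G$ be any vector bundle on $Y$. There is a unique finite idèle $(\lambda_v)_v$ of $K[G^{d+2}]$ such that, for every $\overline K_v$-valued character $\phi$ of $G^{d+2}$,*
$$\phi(\lambda_v)=\begin{cases}1&\text{if }v\notin S,\\ \varpi_v^{-T_{v,\mathcal G}(\Theta^D(\phi))}&\text{if }v\in S.\end{cases}$$
*The exponents here are integers, and the class of this idèle in $C_R(G;d+2)$ is $\Theta(\overline\chi^P(X,\pi^*\mathcal G))$.*

*Proof.* Uniqueness is clear. Both $\overline\chi^P(X,\pi^*\mathcal G)$ and $T_{v,\mathcal G}$ are additive in $\mathcal G$, so it suffices to treat a set of generators of $\mathrm K_0(Y)$. By Serre vanishing, there is an $s>0$ such that $\mathcal G(s')$ satisfies (V) for all $s'\ge s$. The Koszul complex on $r$ generating sections of $\mathcal O(s)$ gives an exact sequence
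$$0\to\mathcal G\to\mathcal G(s)^{\oplus r}\to\mathcal G(2s)^{\oplus\binom r2}\to\dots\to\mathcal G(rs)\to0.$$
We may therefore assume that $\mathcal G$ satisfies (V).

In this case $\mathrm R\Gamma(X,\pi^*\mathcal G)$ is the projective module $M_0$, so $\overline\chi^P(X,\pi^*\mathcal G)=[\mathfrak d(M_0)]$. By base change, $\Delta\mathfrak d(M_0)=\mathfrak d(Q)$, where
$$Q=\Gamma\big(Y_{R[G^n]},\ \mathcal G\otimes\mathcal L_{u_1\cdots u_n}\big).$$
Put $\mathfrak e=\mathfrak d(Q)\mathfrak d(P)^{-1}$. By (2.3) and Proposition 3.4,
$$\Theta(\overline\chi^P(X,\pi^*\mathcal G))=[\nabla\mathfrak d(Q)]=[\nabla\mathfrak e].$$

It remains to find the completions of $\nabla\mathfrak e$. The multiplication map $P\to Q$ preserves the chosen bases over $K$, and it is an isomorphism away from $S$. So $\mathfrak e$ and $\nabla\mathfrak e$ are trivial at each $v\notin S$.

Let $v\in S$, and let $\phi$ be a $\overline K_v$-valued character of $G^n$. It takes values in the ring $R'$ of §3.3. By Lemma 3.3, base change along $\phi$ turns $P\to Q$ into the inclusion
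$$\Gamma\Big(Y',\mathcal G\otimes\bigotimes_i\mathcal L_{\phi_i}\Big)\subset\Gamma\big(Y',\mathcal G\otimes\mathcal L_{\phi_1\cdots\phi_n}\big).$$
Hence $\phi(\mathfrak e)R'=\varpi_v^{-\ell}R'$, where $\ell$ is the length of the quotient. Neither sheaf has higher cohomology, so Lemmas 3.5 and 3.6 give
$$\ell=\Phi(D_{\phi_1\cdots\phi_n})-\Phi(D_{\phi_1}+\dots+D_{\phi_n}).$$
Since $D_1=0$, the valuation of $\phi(\nabla\mathfrak e)R'$ is
$$-\sum_I(-1)^{n-\#I}\,\Phi(D_{\phi_I})+\sum_I(-1)^{n-\#I}\,\Phi\Big(\sum_{i\in I}D_{\phi_i}\Big).$$
The second sum is an $n$-th difference of a polynomial of degree less than $n$, so it vanishes. By (3.8), the valuation is $-T_{v,\mathcal G}(\Theta^D(\phi))$, which is therefore an integer.

Finally, $R_v[G^n]$ is a product of discrete valuation rings unramified over $R_v$. On each factor, $\nabla\mathfrak e$ is generated by a power of $\varpi_v$. These powers form a generator $\lambda_v$ of $(\nabla\mathfrak e)R_v[G^n]$ with the stated character values. ∎

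**Remark 3.8.** Squaring the idèle gives the formula for $\Theta(2\overline\chi^P(X,\pi^*\mathcal G))$ in [CPT1, Theorem 3.13]. The second assertion of that theorem is the case of Theorem 3.7 in which $\chi(Y,\mathcal G)$ is even. It is noted in [CPT1] that Ducrot also proves a harder, unsquared version of his theorem by keeping track of signs. In the proof above, the signs are disposed of by $\nabla(-1)=1$.

## References

[BFM] P. Baum, W. Fulton, R. MacPherson: Riemann-Roch for singular varieties. Publ. Math. IHÉS **45** (1975), 101–145.

[Br] L. Breen: *Fonctions thêta et théorème du cube.* Lecture Notes in Mathematics 980, Springer, 1983.

[C] T. Chinburg: Galois structure of de Rham cohomology of tame covers of schemes. Ann. of Math. **139** (1994), 443–490.

[CNT] Ph. Cassou-Noguès, M. J. Taylor: Equivariant Euler characteristics and sheaf resolvents. arXiv:1009.0363.

[CPT1] T. Chinburg, G. Pappas, M. J. Taylor: Cubic structures, equivariant Euler characteristics and lattices of modular forms. Ann. of Math. **170** (2009), 561–608. Numbering follows arXiv:math/0309327.

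[CPT2] T. Chinburg, G. Pappas, M. J. Taylor: Higher adeles and non-abelian Riemann-Roch. arXiv:1204.4520.

[Du] F. Ducrot: Cube structures and intersection bundles. J. Pure Appl. Algebra **195** (2005), 33–73. See also arXiv:alg-geom/9712010.

[Fu] W. Fulton: *Intersection theory.* Second edition, Springer, 1998.

[GKZ] I. M. Gelfand, M. M. Kapranov, A. V. Zelevinsky: *Discriminants, resultants, and multidimensional determinants.* Birkhäuser, 1994.

[Mi] J. Milnor: Whitehead torsion. Bull. Amer. Math. Soc. **72** (1966), 358–426.

[P1] G. Pappas: Galois modules and the theorem of the cube. Invent. Math. **133** (1998), 193–225.

[P2] G. Pappas: Galois module structure of unramified covers. Math. Ann. **341** (2008), 71–97.

[P3] G. Pappas: Adams operations and Galois structure. arXiv:1309.1661.

[Ro] P. Roberts: Abelian extensions of regular local rings. Proc. Amer. Math. Soc. **78** (1980), 307–310.
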